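\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\St}{{\rm St}}
\newcommand{\Lk}{{\rm Lk}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Closed 1-forms and simple connectivity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single class in the Bieri-Neumann-Strebel-Renz invariant $\Sigma^2(G)$ controls the fundamental group at infinity of a finitely presented group $G$. If $\Sigma^2(G)\neq\emptyset$ and $G$ is not virtually cyclic, then this pro-group is a tower of free groups, and it is trivial exactly when $H^2(G;\Z G)=0$. If it is not trivial, then $G$ is an ascending HNN extension of a group with more than one end. In particular, a closed aspherical manifold of dimension at least four with $\Sigma^2\neq\emptyset$ is covered by Euclidean space. The proof rests on a factorization theorem for homomorphisms to wreath products, which we obtain from von Neumann dimensions of random coverings.
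\end{abstract}

\maketitle

\section*{Introduction}

The invariants $\Sigma^k(G)$ of Bieri, Neumann, Strebel and Renz \cite{binest,bieren} have a simple meaning in the topology of closed 1-forms. As explained by Farber, Geoghegan and Sch\"utz \cite{fagesc}, a class $\xi$ lies in $\Sigma^k(G)$ if the $k$-skeleton of a classifying space can be pushed arbitrarily far along a closed 1-form representing $\xi$. The case $k=2$ is of particular interest, since $\pm\xi\in\Sigma^2(\pi_1(M))$ is one of the conditions in Latour's theorem \cite{latour} on non-singular closed 1-forms on a manifold $M$.

Such a condition concerns one direction in the universal cover. The classical invariants of ends concern all directions at once. Foremost among them is the fundamental group at infinity, which decides whether a contractible open manifold is Euclidean space. It is natural to ask what one good direction says about it.

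The classical answers assume a finitely presented fibre. Jackson \cite{jackso} showed that $G$ is simply connected at infinity if it has a finitely presented one-ended normal subgroup of infinite index. Mihalik \cite{mihal1} proved the same for ascending HNN extensions of finitely presented one-ended groups, and Brown and Geoghegan \cite{brogeo} studied their cohomology with free coefficients. An epimorphism $\xi:G\to\Z$ in $\Sigma^2(G)$ does exhibit $G$ as an ascending HNN extension of a finitely generated group $B$, called a base. However, it may be impossible to choose $B$ finitely presented. The groups which occur are exactly the mapping tori of arbitrary endomorphisms of finitely presented groups. These are the source of the examples of unbounded depth in \cite{mihal2}, to which neither the classical arguments nor those of that paper apply.

Our main result shows that $\Sigma^2$ alone is sufficient. A cut of $B$ is an almost invariant subset. It is called persistent if it continues to separate ends when one passes to the images of the iterates of the defining monomorphism, see Definition \ref{cuts}.

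\begin{theorem*}
Let $G$ be a finitely presented group which is not virtually cyclic, let $\xi:G\to\Z$ be an epimorphism in $\Sigma^2(G)$, and let $B$ be any base for $\xi$. Then $G$ has one end, and its fundamental pro-group at infinity is pro-isomorphic to a tower of finitely generated free groups and epimorphisms. Furthermore, the following properties are equivalent.
\begin{enumerate}
\item $G$ is simply connected at infinity.
\item $H^2(G;\Z G)=0$.
\item No cut of $B$ is persistent.
\end{enumerate}
In particular, $G$ is simply connected at infinity if $B$ has one end.
\end{theorem*}

The proof is completed in Section \ref{infinity}.

The equivalence of (1) and (2) is a Hurewicz theorem at infinity. It implies that a closed aspherical manifold of dimension $n\geq4$ with $\Sigma^2\neq\emptyset$ is covered by $\R^n$. The equivalence of (2) and (3) is an analogue of Stallings' theorem in degree two: a nonzero class in $H^2(G;\Z G)$ forces the base to split over a finite subgroup. Applications are given in Section \ref{applications}. There we also show that the equivalences fail if $\Sigma^2(G)$ is replaced by $\Sigma^1(G)$ or by the homological invariant $\Sigma^2(G;\Z)$.

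The difficulty lies with the kernels of the iterates of an endomorphism $\varphi$ of a finitely presented group. For a free group these kernels stabilize, see Kapovich \cite{kapovi}, but in general they do not. We prove in Theorem \ref{factor} that they do stabilize as far as homomorphisms to wreath products can detect. The proof combines an estimate for von Neumann dimensions, in the spirit of Linnell \cite{linnel} and Gaboriau \cite{gabori}, with Dunwoody's tracks \cite{dunwoo} and the almost stability theorem \cite{dicdun}. Fisher and Linton \cite{fislin} have recently used Novikov cohomology and the Atiyah conjecture to recognize free bases. We need no such conjecture, and no assumption on torsion.

\section{The invariant $\Sigma^2$ and mapping tori}\label{tori}

Let $G$ be a finitely presented group and $\tilde X$ the Cayley 2-complex of a finite presentation, with edges from $g$ to $gs$. Given a nonzero homomorphism $\xi:G\to\R$, let $\tilde X_{\geq i}$ be the largest subcomplex all of whose vertices satisfy $\xi\geq i$.

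\begin{definition}
We say that $\xi\in\Sigma^2(G)$ if there is a $\lambda\geq0$ such that for every $i$ the inclusion $\tilde X_{\geq i}\to\tilde X_{\geq i-\lambda}$ is trivial on $\pi_0$ and $\pi_1$.
\end{definition}

This does not depend on the presentation, and $\Sigma^2(G)$ is open, see \cite{bieren,fagesc}. So if $\Sigma^2(G)$ is not empty, it contains an epimorphism $\xi:G\to\Z$. By \cite{binest} there are then a finitely generated subgroup $B\leq\ker\xi$ and an element $t$ with $\xi(t)=1$ such that $t^{-1}Bt\leq B$ and $G=\langle B,t\rangle$. We call any such $B$ a \emph{base} for $\xi$, and write $\theta(b)=t^{-1}bt$. The group $G$ is the ascending HNN extension of $B$ along the monomorphism $\theta$. It is virtually cyclic exactly when $B$ is finite.

\begin{definition}\label{cuts}
A \emph{cut} of $B$ is a subset $A$ such that the symmetric difference of $A$ and $Ab$ is finite for all $b\in B$. A cut is \emph{persistent} if for every $n$ there is a coset $b\,\theta^n(B)$ which meets both $A$ and $B-A$ in infinite sets.
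\end{definition}

\begin{proposition}\label{maptorus}
Let $G$ be a finitely presented ascending HNN extension of a finitely generated group $B$, with $\theta$, $t$ and $\xi$ as above. The following are equivalent.
\begin{enumerate}
\item $\xi\in\Sigma^2(G)$.
\item There are a finitely presented group $\Gamma$, an endomorphism $\varphi$ of $\Gamma$ and an epimorphism $q:\Gamma\to B$ with $q\varphi=\theta q$, whose kernel is
\[ K=\bigcup_{n}\ker\varphi^n. \]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Longrightarrow$ (2): Let $S$ be a finite generating set of $B$, and lift $\theta$ to an endomorphism $\varphi$ of the free group on $S$. As $G$ is finitely presented, it has a presentation $\langle S,t\,|\,R_0,\ st=t\varphi(s)\rangle$, where $R_0$ is a finite set of relators of $B$. We use its Cayley complex and take $\lambda$ to be an integer.

For $r\in R_0$ the word $\varphi^{\lambda+1}(r)$ spells a loop starting at $t^\lambda$. These finitely many loops are null-homotopic in $\tilde X_{\geq0}$, say by homotopies in the region $0\leq\xi\leq n$. Put $R=\bigcup_{j\leq n}\varphi^j(R_0)$ and $\Gamma=\langle S\,|\,R\rangle$. In this region, label each $t$-edge by $1$ and each $s$-edge at height $i$ by $\varphi^{n-i}(s)\in\Gamma$. The product of the labels around each 2-cell is trivial. Hence $\varphi^{n+1}(r)=1$ in $\Gamma$, so $\varphi$ induces an endomorphism of $\Gamma$. Its mapping torus is $G$. This mapping torus is also an HNN extension of $\Gamma/K$, in which $\Gamma/K$ embeds. So $\Gamma/K=B$.

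(2) $\Longrightarrow$ (1): Choose a finite presentation $\langle S\,|\,R\rangle$ of $\Gamma$ and words $\varphi(s)$. Then
\begin{equation}\label{pres}
G=\langle S,t\,|\,R,\ st=t\varphi(s)\mbox{ for }s\in S\rangle.
\end{equation}
In the Cayley complex, we call $\xi(g)$ the \emph{level} of $g$, and we call the subgraph spanned by a coset $gB$ a \emph{sheet}. The path from $g$ spelling a word $w$ in $S$ can be pushed up to the path from $gt$ spelling $\varphi(w)$. As $\ker\xi=\bigcup t^nBt^{-n}$, the upward rays of any two vertices eventually pass through a common sheet. So $\tilde X_{\geq i}$ is connected. A loop in $\tilde X_{\geq i}$ can be pushed up into one sheet, where it spells an element of $K$. After further pushing it spells the trivial element of $\Gamma$. Thus $\tilde X_{\geq i}$ is simply connected.
\end{proof}

\begin{example}
Let $\varphi$ be surjective but not injective, for instance the endomorphism $a\mapsto a^2$, $b\mapsto b$ of $\langle a,b\,|\,b^{-1}a^2b=a^3\rangle$. Then $B=\ker\xi$ is the only base. It is not finitely presented, since the kernels of the $\varphi^n$ increase strictly.
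\end{example}

The notation $\Gamma,\varphi,K,q,B,\theta$ of Proposition \ref{maptorus} (2) is kept throughout. We let $d$ be the size of a finite generating set of $\Gamma$. Note that every finite subset of $K$ is killed by a power of $\varphi$.

\section{Cocycles and wreath products}\label{cocycles}

Let $\Lambda$ be a group. A \emph{labelling} of a 2-complex assigns to each oriented edge $e$ an element $z(e)\in\Lambda$, with $z(\bar e)=z(e)^{-1}$. The ordered product of the labels along an edge path is its \emph{holonomy}. We call $z$ \emph{flat} on a 2-cell if the holonomy around this cell is trivial, and a \emph{cocycle} if it is flat on all 2-cells. A \emph{change of gauge} replaces $z(e)$ by $k(x)^{-1}z(e)k(y)$, where $e$ runs from $x$ to $y$ and $k$ is a $\Lambda$-valued function on the vertices.

Let $z$ be a finitely supported cocycle on the covering with group $B$ of the presentation complex of $\Gamma$. Write $z(b,\gamma)$ for the holonomy of a path from $b$ which spells $\gamma\in\Gamma$. Then
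\begin{equation}\label{wreath}
\rho(\gamma)=\big(\,b\mapsto z(b^{-1},\gamma),\ q(\gamma)\,\big)
\end{equation}
defines a homomorphism from $\Gamma$ to the restricted wreath product $\Lambda\wr B=(\bigoplus_B\Lambda)\rtimes B$.

\begin{theorem}\label{factor}
Let $\Lambda$ be any group and $\rho:\Gamma\to\Lambda\wr B$ a homomorphism whose projection to $B$ is $q$. Then there is an $n$ with $\rho\varphi^n(K)=1$, so that $\rho\varphi^n$ factors through $B$.
\end{theorem}

The proof occupies Sections \ref{random} to \ref{hopf}. We may assume that $\Lambda$ is countable. As in Cornulier and Kar \cite{corkar}, we first approximate the wreath product by a graph product.

Let $\Phi\subset B$ be a finite symmetric set containing $1$. Call distinct $b,b'\in B$ \emph{adjacent} if $b^{-1}b'\in\Phi$. Let $W$ be the free product of copies $\Lambda_b$ of $\Lambda$, for $b\in B$, modulo the relations that $\Lambda_b$ and $\Lambda_{b'}$ commute when $b$ and $b'$ are adjacent. The group $B$ acts on $W$ by left translation of the indices. As $\Phi$ grows, the groups $W\rtimes B$ form a direct system with limit $\Lambda\wr B$. Since $\Gamma$ is finitely presented, $\rho$ lifts to one of them. It therefore suffices to prove Theorem \ref{factor} for a homomorphism
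\[ \rho:\Gamma\to W\rtimes B \]
covering $q$, which we now fix.

For $I\subset B$ let $W_I$ be the subgroup generated by the $\Lambda_b$ with $b\in I$. It is a retract of $W$. We write $\St(a)=a\Phi$ and $\Lk(a)=a\Phi-\{a\}$.

\section{Random coverings}\label{random}

We use the von Neumann dimension of Hilbert modules over a finite von Neumann algebra, see \cite{lueck}, and \cite{gabori} for fields of Hilbert spaces. The dimension of a nonzero module is positive. The dimension of the domain of a morphism is the sum of the dimensions of its kernel and of the closure of its image.

Let $X$ be a finite connected 2-complex with an epimorphism $\pi_1(X)\to B$, and let $Y\to X$ be the corresponding covering. Give $\Omega=[0,1]^B$ the product measure and the shift action of $B$.

\begin{definition}
A \emph{twisting} of $X$ consists of a countable group $H$ and a Borel family $\alpha=(\alpha_\omega)_{\omega\in\Omega}$ of $H$-valued cocycles on $Y$ such that $\alpha_{b\omega}(be)=\alpha_\omega(e)$.
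\end{definition}

Each $\alpha_\omega$ defines a principal $H$-covering $Y_\omega\to Y$. Put
\[ C^i(X,\alpha)=\int_\Omega^\oplus\ell^2(i\mbox{-cells of }Y_\omega)\,d\omega. \]
This is a finitely generated free Hilbert module over $\M=(L^\infty(\Omega)\rtimes B)\,\bar\otimes\,L(H)$. An equivariant field of $H$-invariant closed subspaces, with orthogonal projections $p_\omega$, has dimension
\begin{equation}\label{trace}
\sum_\sigma\int_\Omega\langle p_\omega1_\sigma,1_\sigma\rangle\,d\omega,
\end{equation}
where $\sigma$ runs over one lift of each $i$-cell of $X$.

The complex $C^\ast(X,\alpha)$ is the cochain complex of $X$ with local coefficients in $L^2(\M)$, where $\pi_1(X)$ acts by unitaries of $\M$. Let $Z^1(X,\alpha)$ be its module of 1-cocycles, and let $v(X)$ be the number of vertices of $X$. Collapsing a maximal tree shows that
\[ r(X,\alpha):=\dim Z^1(X,\alpha)-v(X)+1=\dim Z^1(\pi_1(X);L^2(\M)). \]
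Up to change of gauge, twistings correspond to Borel cocycles $\Omega\times\pi_1(X)\to H$. Hence
\[ r(\pi_1(X)):=\sup_\alpha r(X,\alpha) \]
depends only on the epimorphism $\pi_1(X)\to B$. If $\pi_1(X)$ has $d$ generators, then $0\leq r(\pi_1(X))\leq d$.

Suppose that $X$ is simplicial. We say that a cocycle $z$ on $Y$ is \emph{carried} by a subcomplex $N$ if $N$ contains every simplex having an edge $e$ with $z(e)\neq1$.

\begin{lemma}\label{drop}
Let $N\subset Y$ be a finite connected subcomplex such that $bN\cap N\neq\emptyset$ for at most $m$ elements $b\in B$. Assume that $N$ carries a cocycle $z$ which has nontrivial holonomy on some loop in $N$. Obtain $X^+$ from $X$ by attaching 2-cells along the images of finitely many loops generating $\pi_1(N)$. Then
\[ r(\pi_1(X))\geq r(\pi_1(X^+))+\frac1{2m}. \]
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the countable group generated by the values of $z$. Let $\Lambda_0\neq1$ be the holonomy group of $z$ on $N$, and let $\nu$ be the number of vertices of $N$. Put
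\[ \mathcal S(\omega)=\{b\in B\,|\,\omega_b<\omega_{b'}\mbox{ for all }b'\neq b\mbox{ with }b'N\cap bN\neq\emptyset\}. \]
This set depends equivariantly on $\omega$, and it contains a given $b$ with probability $\delta\geq1/m$. The translates $bN$ with $b\in\mathcal S(\omega)$ are pairwise disjoint. Denote their union by $N_\omega$. The corresponding translates of $z$ combine to a cocycle $\zeta_\omega$ carried by $N_\omega$.

Let $\alpha$ be a twisting of $X^+$ with group $H$. Then $\alpha_\omega$ has trivial holonomy on the loops in $bN$. After an equivariant Borel change of gauge we may therefore assume that $\alpha_\omega=1$ on all edges of $N_\omega$. By (\ref{trace}), regarding $\alpha$ as a twisting with group $H\times\Lambda'$ does not change $r(X^+,\alpha)$, and we do so. We compare it with the twisting $\alpha'=(\alpha,\zeta)$ of $X$.

The coverings defined by $\alpha_\omega$ and $\alpha'_\omega$ agree over every simplex which is not contained in $N_\omega$. Hence the submodule $V$ of those 1-cocycles which vanish on all edges above $N_\omega$ is the same in $Z^1(X,\alpha)$ and in $Z^1(X,\alpha')$. It is the kernel of restriction to these edges.

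For $\alpha$, each component above $N_\omega$ is a copy of $N$. An element of $Z^1(X^+,\alpha)$ restricts to a coboundary on each of them, because the loops of $N$ bound in the covering of $X^+$. By (\ref{trace}), the 0-cochains above $N_\omega$ have dimension $\delta\nu$, and the locally constant ones have dimension $\delta$. Thus
\[ \dim Z^1(X^+,\alpha)\leq\dim V+\delta(\nu-1). \]

For $\alpha'$, each component above $N_\omega$ is a covering of $N$ of degree $|\Lambda_0|$. So the locally constant 0-cochains have dimension $\delta/|\Lambda_0|\leq\delta/2$. Every coboundary above $N_\omega$ is the restriction of a coboundary on $Y_\omega$. Thus
\[ \dim Z^1(X,\alpha')\geq\dim V+\delta(\nu-1/2). \]
As $v(X)=v(X^+)$, we get $r(X,\alpha')\geq r(X^+,\alpha)+\delta/2$. Now take the supremum over $\alpha$.
\end{proof}

The gain in Lemma \ref{drop} does not depend on the size of $N$. This is essential in the next proof, where there is no bound on that size.

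\begin{proposition}\label{stars}
There is an $n$ such that no nontrivial element of $\rho\varphi^n(\Gamma)$ is conjugate into one of the subgroups $W_{\St(a)}$, $a\in B$.
\end{proposition}

\begin{proof}
We begin with a space for $W$. Let $L$ be a connected CW-complex with fundamental group $\Lambda$. Obtain $L^+$ by attaching an interval at one of its ends, and let $\ast$ be the free end. Let $P$ be the CW-complex of those $x\in(L^+)^B$ for which the indices $b$ with $x_b\neq\ast$ are pairwise adjacent. Then $\pi_1(P)=W$, the group $B$ acts on $P$ fixing the base point, and $W\rtimes B$ acts on the universal cover $\tilde P$. For $I\subset B$ let $P_I$ be the subcomplex in which all coordinates outside $I$ equal $\ast$. The subcomplex $\{x\,|\,x_a\in L\}\cong L\times P_{\Lk(a)}$ represents the conjugacy class of $W_{\St(a)}$.

Assume that the proposition is false, and put $m=|\Phi|^3$. Let $\Gamma'$ be a quotient of $\Gamma$ by finitely many relators from $K$. We will construct another such quotient $\Gamma''$ with
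\[ r(\Gamma'')\leq r(\Gamma')-\frac1{2m}. \]
This is absurd, since it can be repeated and $0\leq r\leq d$.

Choose $n$ such that $\varphi^n$ kills the additional relators of $\Gamma'$. Then $\rho\varphi^n$ induces $\rho':\Gamma'\to W\rtimes B$. By assumption there are $\gamma\in\Gamma'$ and $a\in B$ such that $\rho'(\gamma)$ is nontrivial and conjugate in $W$ into $W_{\St(a)}$. As $\theta$ is injective, $\gamma$ has trivial image in $B$.

Let $X$ be a finite simplicial 2-complex with fundamental group $\Gamma'$ which contains an embedded loop representing the conjugacy class of $\gamma$. Let $Y$ be its covering with group $B$. Since $\tilde P$ is simply connected, there is a $\rho'$-equivariant map from the universal cover of $X$ to $\tilde P$, and it may be prescribed equivariantly over the embedded loop. So we get a map
\[ f:Y\to P\quad\mbox{with}\quad f(by)=\theta^n(b)f(y), \]
and a loop $c$ in $Y$ such that $f(c)$ lies in $\{x\,|\,x_a\in L\}$ and represents a nontrivial element of $W_{\St(a)}$.

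Consider the closed set $C$ and its open neighborhood $U$ given by
\begin{eqnarray*}
C&=&\{x\in P\,|\,x_b\in L\mbox{ for some }b\in\St(a)\},\\
U&=&\{x\in P\,|\,x_b\neq\ast\mbox{ for some }b\in\St(a)\}.
\end{eqnarray*}
The image under $f$ of a compact fundamental domain involves only finitely many coordinates, and $\theta^n$ is injective. Hence $f^{-1}(C)$ is compact. If $gU\cap U\neq\emptyset$, then some element of $ga\Phi$ is equal or adjacent to some element of $a\Phi$, so $g\in a\Phi\Phi\Phi a^{-1}$. Therefore at most $m$ elements $b\in B$ satisfy $bf^{-1}(U)\cap f^{-1}(U)\neq\emptyset$.

Pull back the universal covering of $P_{\St(a)}$ along the retraction $P\to P_{\St(a)}$ and then along $f$. The resulting principal covering of $Y$ has nontrivial holonomy on $c$. It is trivial outside $f^{-1}(C)$, since the retraction maps $P-C$ into a contractible set.

Subdivide $X$ so that the union $N'$ of all simplices meeting $f^{-1}(C)$ lies in $f^{-1}(U)$. Our principal covering is then described by a cocycle which is trivial on all edges missing $f^{-1}(C)$, and so is carried by $N'$. Let $N$ be the component of $N'$ containing $c$, and replace the labels outside $N$ by $1$. Lemma \ref{drop} applies, and $\Gamma''=\pi_1(X^+)$ is as required.
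\end{proof}

\section{Actions on trees}\label{trees}

All actions on trees are simplicial and without inversions. A subgroup is \emph{elliptic} if it fixes a vertex.

We recall the almost stability theorem of Dicks and Dunwoody \cite[III.8.5]{dicdun}. Let a group $Q$ act with finite stabilizers on a set $E$. Let $E_0\subset E$ differ from each of its translates in a finite set. Then the subsets of $E$ which differ from $E_0$ in a finite set form the vertex set of a $Q$-tree with finite edge stabilizers.

\begin{proposition}\label{firsttree}
For $n$ as in Proposition \ref{stars}, the group $\rho\varphi^n(\Gamma)$ acts on a tree $T_0$ with finite edge stabilizers, such that all vertex stabilizers meet $W$ trivially.
\end{proposition}

\begin{proof}
For $a\in B$ let $T_a$ be the Bass-Serre tree of the splitting
\[ W=W_{\St(a)}\ast_{W_{\Lk(a)}}W_{B-\{a\}}, \]
and let $v_a$ be the vertex with stabilizer $W_{B-\{a\}}$. The group $W\rtimes B$ acts on the disjoint union of these trees, with $b\in B$ mapping $(T_a,v_a)$ to $(T_{ba},v_{ba})$. Let $E$ be the set of all oriented edges, and $E_0$ the set of those which point towards the vertex $v_a$ of their tree. An element of $W$ fixes all but finitely many $v_a$. So $E_0$ differs from each of its translates in a finite set.

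An element fixing an edge of $T_a$ lies in $W$ and is conjugate into $W_{\Lk(a)}$. By Proposition \ref{stars}, the group $\rho\varphi^n(\Gamma)$ acts freely on $E$. Let $T_0$ be the tree given by the almost stability theorem.

Suppose that $1\neq w\in W\cap\rho\varphi^n(\Gamma)$ fixes a vertex of $T_0$. Then the sets $w^jE_0$ differ from $E_0$ in a bounded number of edges. So $w$ has bounded orbits, and hence a fixed vertex, in every $T_a$. As $w$ is not conjugate into $W_{\St(a)}$, it is conjugate into $W_{B-\{a\}}$ for every $a$. Choose a minimal finite set $I$ such that $w$ is conjugate into $W_I$, and let $a\in I$. Applying the retraction $W\to W_I$ shows that $w$ is conjugate into $W_{I-\{a\}}$, a contradiction.
\end{proof}

The tree $T_0$ need not be compatible with $\varphi$. We now find one which is. Call a $\Gamma$-tree \emph{admissible} if each edge stabilizer has finite image in $B$. As $\theta$ is injective, an admissible tree remains admissible if the action is precomposed with $\varphi$.

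\begin{lemma}\label{maxtree}
There are a cocompact admissible $\Gamma$-tree $T$ and a $k\geq1$ with the following property. For every vertex stabilizer $\Gamma_v$ of $T$, the group $\varphi^k(\Gamma_v)$ is elliptic in every admissible tree.
\end{lemma}

\begin{proof}
Let $X$ be a finite simplicial 2-complex with fundamental group $\Gamma$. By Dunwoody \cite[Thm.2.2]{dunwoo}, there is a bound for the number of pairwise disjoint and pairwise non-parallel tracks in $X$. Choose a maximal such family $\mathcal T$ among the two-sided tracks whose fundamental group has finite image in $B$. Let $T$ be the dual tree. Its edge stabilizers $\Gamma_e$ are finitely generated, and so are their finite index subgroups $\Gamma_e\cap K$. Choose $k\geq 1$ such that $\varphi^k$ kills all $\Gamma_e\cap K$.

Let $T'$ be admissible, and let $\Gamma$ act on it through $\varphi^k$. Each $\Gamma_e$ acts through a finite group, so it is elliptic. Map the vertices of the universal cover of $X$, and the lifts of the tracks in $\mathcal T$, equivariantly to vertices of $T'$. These lifts divide the edges into segments, and we map each segment monotonically onto a geodesic.

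They also divide each triangle into polygons, each of which meets every side of the triangle in at most one segment. The boundary of a polygon maps to a loop in $T'$. Whenever this loop makes an excursion beyond the midpoint of an edge, as seen from its starting vertex, join the two ends of the excursion by an arc in the polygon. These arcs can be chosen disjointly and equivariantly. Each joins two different sides of the triangle.

We obtain a finite family $\mathcal T'$ of two-sided tracks in $X$, disjoint from $\mathcal T$. The group of each of these tracks fixes an edge of $T'$, and the group of each component of $X-\mathcal T'$ fixes a vertex. In particular the groups of the new tracks have finite image in $B$. By maximality, each of them is parallel to a member of $\mathcal T$, and so cuts off a collar from a component of $X-\mathcal T$. Thus the fundamental group of each component of $X-\mathcal T$ is carried by a connected subset missing $\mathcal T'$. It is therefore elliptic in $T'$.
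\end{proof}

Let $K_T\leq K$ be the normal subgroup of $\Gamma$ generated by the groups $\Gamma_v\cap K$, where $v$ runs over the vertices of $T$. Put
\[ Q=\Gamma/K_T,\qquad J=K/K_T,\qquad\bar T=K_T\backslash T. \]
As $K_T$ is generated by elliptic elements, $\bar T$ is a tree. The vertex stabilizers for the action of $Q$ on $\bar T$ meet $J$ trivially. The edge stabilizers are finite, say of order at most $M$.

Apply Lemma \ref{maxtree} to $T$ itself. It shows that $\varphi^k(K_T)\leq K_T$, and that the induced endomorphism $\psi$ of $Q$ maps elliptic subgroups to elliptic subgroups. Furthermore $J=\bigcup_j\ker\psi^j$.

\section{A Hopf type result}\label{hopf}

\begin{proposition}\label{stable}
There is a $j$ with $\psi^j(J)=1$.
\end{proposition}

\begin{proof}
Let $Q$ act on $\bar T$ through $\psi^j$, and let $T_j$ be a minimal invariant subtree. It is cocompact, as $Q$ is finitely generated. The stabilizers $Q_v$ and $Q_e$ of its vertices and edges meet $J$ exactly in $\ker\psi^j$. Let $n_v$ and $m_e$ be the orders of their images in $B=Q/J$. Then $m_e\leq M$, and $[Q_v:Q_e]=n_v/m_e$ if $v$ is an endpoint of $e$.

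Let $D_j$ be the space of cocycles $Q\to\ell^2(B)$ which restrict to coboundaries on all vertex stabilizers of $T_j$. Evaluation on generators embeds it in $\ell^2(B)^d$. Its elements vanish on $\ker\psi^j$. Subgroups which are elliptic in $T_j$ are elliptic in $T_{j+1}$, so $D_{j+1}\subset D_j$. We claim that the dimension of the closure over $L(B)$ is
\begin{equation}\label{euler}
\dim\overline{D_j}=1+\sum_e\frac1{m_e}-\sum_v\frac1{n_v},
\end{equation}
where the sums run over the edges and vertices of $Q\backslash T_j$, and $1/\infty=0$.

To see this, let $C^0$ and $C^1$ be the modules of $Q$-equivariant $\ell^2(B)$-valued cochains on $T_j$. Their dimensions are $\sum1/n_v$ and $\sum1/m_e$. Fix a vertex $o$, and associate to $(\eta,x)\in C^1\oplus\ell^2(B)$ the cocycle
\begin{equation}\label{fromtree}
\gamma\mapsto\eta([o,\gamma o])+\gamma x-x.
\end{equation}
On $Q_v$ it equals $\gamma\mapsto(\gamma-1)(x-\eta([o,v]))$, so it lies in $D_j$. Conversely, an element of $D_j$ defines an affine action on $\ell^2(B)$ in which each $Q_v$ has a fixed point. So there is an equivariant map $h$ from the vertices of $T_j$ to this affine space, and the cocycle is obtained from $(\delta h,-h(o))$. Finally, (\ref{fromtree}) vanishes exactly when $v\mapsto\eta([o,v])-x$ lies in $C^0$. So the kernel is isomorphic to $C^0$, which proves (\ref{euler}).

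Next we show that the numbers $\beta_j=\dim\overline{D_j}-1$ are eventually constant. Collapsing a non-loop edge of the quotient graph whose group equals one of its vertex groups does not change the right hand side of (\ref{euler}). So for this step we may assume that $n_v\geq2m_e$ for each endpoint $v$ of a non-loop edge $e$. Suppose that the graph has $E\geq2$ edges. If it has one vertex, then $\beta_j\geq(E-1)/M$. Otherwise write
\[ \beta_j=\sum_v\Big(\sum_{e\mbox{ \scriptsize at }v}\frac1{2m_e}-\frac1{n_v}\Big), \]
with loops counted twice. Every vertex lies on a non-loop edge, so the term of $v$ is at least $({\rm val}(v)-1)/(2M)$. Every edge has an endpoint of valence at least two, so $E\leq2\sum_v({\rm val}(v)-1)\leq4M\beta_j$. As $\beta_j\leq d$, the number of edges is bounded independently of $j$.

Hence $\sum1/m_e$ takes only finitely many values, and $\sum1/n_v$ is a sum of boundedly many unit fractions. There is no infinite strictly increasing sequence of sums of the latter kind. So the non-increasing sequence $\beta_j$ is constant from some index $i$ on, and $\overline{D_j}=\overline{D_i}$ for all $j\geq i$.

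Every $\gamma\in J$ lies in $\ker\psi^j$ for some $j\geq i$. It follows that all cocycles in $D_i$ vanish on $J$. Consider the graph $\Delta=J\backslash T_i$, on which $B$ acts with finite edge stabilizers. Its fundamental group is $J/\ker\psi^i$, since this group acts freely on $T_i$. A finitely supported 1-cochain $u$ on $\Delta$ defines an element $\eta\in C^1$ by $\eta(e)(b)=u(b^{-1}\bar e)$, where $\bar e$ is the image of $e$ in $\Delta$. By (\ref{fromtree}), $u$ vanishes on all loops in $\Delta$. As $u$ was arbitrary, $\Delta$ is a tree, and $J=\ker\psi^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Let $n$ and $T_0$ be as in Proposition \ref{firsttree}, and let $\Gamma$ act on $T_0$ through $\rho\varphi^n$. This tree is admissible, since $\rho\varphi^n$ covers $\theta^nq$. By Lemma \ref{maxtree}, each $\rho\varphi^{n+k}(\Gamma_v)$ fixes a vertex of $T_0$, and so meets $W$ trivially. As $\rho\varphi^{n+k}(K)\leq W$, we get $\rho\varphi^{n+k}(K_T)=1$. By Proposition \ref{stable} there is a $j$ with $\varphi^{kj}(K)\leq K_T$. Hence $\rho\varphi^{n+k+kj}(K)=1$.
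\end{proof}

\section{The fundamental group at infinity}\label{infinity}

Let $B$ be infinite, and let $\tilde X$ be the Cayley complex of the presentation (\ref{pres}). Let $D$ be a finite subcomplex. In each level there are only finitely many vertices whose upward ray meets $D$. In a sheet below $D$ we can move from any vertex to one whose upward ray misses $D$. The half-space above $D$ is connected. It follows that the largest subcomplex disjoint from $D$ has a component $U_D$ containing all but finitely many cells of $\tilde X$. So $G$ has one end.

The groups $\pi_1(U_D)$, based along the ray $1,t,t^2,\ldots$, form the \emph{fundamental pro-group at infinity}. The group $G$ is \emph{simply connected at infinity} if this system is pro-trivial, see \cite{geoghe}.

\begin{definition}
A \emph{coloring} of level $\ell$ is a map $h$ from the vertices of this level to a finite set $I$, such that only finitely many edges of this level have endpoints of different colors. We extend it to all lower levels by $h(g)=h(gt)$. A pair of colors $(a,a')$ \emph{persists} if each level $\leq\ell$ has a sheet containing infinitely many vertices of color $a$ and infinitely many of color $a'$.
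\end{definition}

By local finiteness, $h$ is a coloring of every lower level as well. If a level has a sheet with infinitely many vertices of both colors, then so does the next higher level. Right multiplication by $t^n$ maps a sheet $gB$ bijectively to $gt^n\theta^n(B)$. Hence, if a pair of different colors persists, then one of the finitely many sheets of level $\ell$ on which $h$ is not constant contains a persistent cut.

Let $F(I)$ be the free group on $I$, and let $F_h$ be its subgroup generated by the elements $a^{-1}a'$ for the persistent pairs. Define a labelling $z_h$ of $\tilde X$ as follows. An edge from $x$ to $y$ gets the label $h(x)^{-1}h(y)$ if both endpoints have level $\leq\ell$. All other edges get the label $1$. This labelling is flat on all but finitely many 2-cells.

\begin{lemma}\label{image}
For all sufficiently large $D$, the holonomy of $z_h$ maps $\pi_1(U_D)$ onto $F_h$.
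\end{lemma}

\begin{proof}
Choose a level $j\leq\ell$ so low that any two colors which occur infinitely often in one sheet of level $j$ form a persistent pair. On this level there are only finitely many vertices whose color occurs finitely often in their sheet. Give each of them a color which occurs infinitely often in that sheet. This yields a coloring $h'$ of level $j$, and all labels of $z_{h'}$ lie in $F_h$. Change the gauge of $z_h$ by the function which is $h^{-1}h'$ on the levels $\leq j$ and $1$ elsewhere. The result agrees with $z_{h'}$ on all but finitely many edges. So for large $D$ the image is contained in $F_h$.

Conversely, let $(a,a')$ persist, and let $D$ be given. In a suitable sheet below $D$ we find vertices $g$ and $g'$ of colors $a$ and $a'$ whose upward rays miss $D$. Start on the base ray above $D$ and above level $\ell$. Move in that half-space to the ray over $g$, descend to $g$, cross the sheet to $g'$, ascend, and return. This loop lies in $U_D$ and has holonomy $a^{-1}a'$.
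\end{proof}

Theorem \ref{factor} shows that colorings account for everything.

\begin{proposition}\label{colors}
Let $z$ be a $\Lambda$-valued labelling of $\tilde X$ which is flat on all but finitely many 2-cells. Then there is a coloring $h$, with a finite set of colors $I\subset\Lambda$, such that $z$ agrees, after a change of gauge and on all but finitely many edges, with the image of $z_h$ under $F(I)\to\Lambda$.
\end{proposition}

\begin{proof}
The half-spaces $\tilde X_{\geq i}$ are simply connected by the proof of Proposition \ref{maptorus}. So we can change the gauge to make $z$ trivial on one of them. Working downwards, we can also make $z$ trivial on all $t$-edges. If the cell $st=t\varphi(s)$ at $g$ is flat, then the label of the $s$-edge at $g$ is the holonomy of the path from $gt$ spelling $\varphi(s)$. By descending induction, $z$ has finite support in each level.

Choose a level $j$ below all non-flat cells. The support of $z$ in this level lies in finitely many sheets. On each of them, $z$ defines a homomorphism $\rho$ as in (\ref{wreath}). By Theorem \ref{factor} there is an $n$ such that $\rho\varphi^n(K)=1$ for all of these homomorphisms.

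Put $\ell=j-n$. A loop in a sheet of level $\ell$ spells some $\gamma\in K$. Its holonomy is that of a loop in level $j$ spelling $\varphi^n(\gamma)$, which is trivial. So there is a $\Lambda$-valued function $h$ on level $\ell$ with $z(e)=h(x)^{-1}h(y)$ for each edge $e$ from $x$ to $y$ in this level. We choose $h=1$ on the sheets where $z$ is trivial. As $z$ has finite support in this level, $h$ takes finitely many values and is a coloring. By flatness, the same formula for $z$ holds on all lower levels. Above level $\ell$ only finitely many labels are nontrivial.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Proposition \ref{maptorus} we are in the situation above. Let $C$ be a finite subcomplex and $\Lambda=\pi_1(U_C)$. Choose a cocycle on $U_C$ whose holonomy is the identity of $\Lambda$, and extend it by $1$ to all other edges. Apply Proposition \ref{colors} and Lemma \ref{image}. Up to a fixed inner automorphism of $\Lambda$, the map induced by inclusion factors for all large $D$ as
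\begin{equation}\label{through}
\pi_1(U_D)\twoheadrightarrow F_h\longrightarrow\pi_1(U_C),
\end{equation}
compatibly with enlarging $D$. Each $F_h$ is a finitely generated free group. Applying (\ref{through}) along a cofinal sequence of subcomplexes, we see that the system $\{\pi_1(U_D)\}$ is pro-isomorphic to a tower of such groups $F_h$.

Each $F_h$ is the image of $\pi_1(U_D)$ for all large $D$. The maps from $\pi_1(U_D)$ to two consecutive terms of the tower commute with the bonding map. So the bonding maps are epimorphisms.

(3) $\Longrightarrow$ (1): If no cut is persistent, then no pair of different colors persists. So $F_h=1$ in (\ref{through}).

(1) $\Longrightarrow$ (2): A class in $H^2(G;\Z G)$ is represented by a finitely supported integral 2-cochain $c$ on $\tilde X$ which vanishes on all 2-cycles. It is zero exactly when $c$ is the coboundary of a finitely supported cochain. As $\tilde X$ is simply connected, $c=\delta z$ for some 1-cochain $z$. By (1), $z$ vanishes on all loops in $U_D$ for large $D$. Subtracting a coboundary, we can make $z$ vanish on $U_D$, and then $z$ has finite support.

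(2) $\Longrightarrow$ (3): Let $A\subset B$ be a persistent cut. Give the vertices of $A$ the color $a$, and all other vertices of level $0$ the color $a'$. Then $(a,a')$ persists. Let $z$ be the image of $z_h$ under the homomorphism $F(a,a')\to\Z$ with $a\mapsto0$ and $a'\mapsto1$. The cochain $\delta z$ has finite support and defines a class in $H^2(G;\Z G)$. If $\delta z=\delta u$ with $u$ finitely supported, then $z-u$ vanishes on all loops. But by Lemma \ref{image}, outside every finite subcomplex there is a loop on which $z$ takes the value $1$. So the class is not zero.
\end{proof}

\section{Applications and examples}\label{applications}

\begin{corollary}\label{euclid}
Let $M$ be a closed aspherical manifold of dimension $n\geq4$. Assume that $\Sigma^2(H)\neq\emptyset$ for some subgroup $H$ of finite index in $\pi_1(M)$. Then the universal cover of $M$ is homeomorphic to $\R^n$.
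\end{corollary}

\begin{proof}
By Poincar\'e duality $H^i(H;\Z H)=0$ for $i\leq2$. So $H$ is not virtually cyclic, and it is simply connected at infinity by the main theorem. A contractible open $n$-manifold which is simply connected at infinity is homeomorphic to $\R^n$. This is due to Stallings \cite{stalli} and Siebenmann \cite{sieben} for $n\geq5$, and to Freedman \cite{freedm} for $n=4$.
\end{proof}

In particular, for the manifolds of Davis \cite{davis} which are not covered by Euclidean space, $\Sigma^2$ is empty in every finite cover.

\begin{corollary}\label{dichotomy}
Let $G$ be a finitely presented group which is not virtually cyclic, with $\Sigma^2(G)\neq\emptyset$.
\begin{enumerate}
\item Either $G$ is simply connected at infinity, or $G$ is an ascending HNN extension of a finitely generated group which splits over a finite subgroup.
\item If $G$ has no non-abelian free subgroup, then $G$ is simply connected at infinity or an ascending HNN extension of a two-ended group.
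\item $G$ is properly 3-realizable, and it is proper 2-equivalent to $\Z^3$, $\Z^2$ or $F_2\times\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
A group with a persistent cut has more than one end. So (1) follows from Stallings' theorem on ends. For (2), note that a group with infinitely many ends contains a non-abelian free group. The two properties in (3) hold for all one-ended groups whose fundamental pro-group at infinity is a tower of finitely generated free groups and epimorphisms, by Lasheras \cite{lasher} and by \cite[Thm.5.1]{calaqr}.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a finitely presented group with Serre's property FA, for instance a finitely presented Kazhdan group. Then the mapping torus of any endomorphism of $\Gamma$ is virtually cyclic or simply connected at infinity.
\end{corollary}

\begin{proof}
The base $B$ is a quotient of $\Gamma$. So it has property FA, and hence at most one end. By Proposition \ref{maptorus} the main theorem applies.
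\end{proof}

The hypothesis of the main theorem cannot be weakened in either of the two obvious ways.

\begin{example}
Let $G=F_2\times F_2$, and let $\xi$ send the four standard generators to $1$. The kernel is finitely generated, so $\xi\in\Sigma^1(G)$ and the kernel is a base. It contains two commuting non-abelian free normal subgroups, so it has one end. But $H^2(G;\Z G)\neq0$. Thus (3) implies neither (1) nor (2) for classes in $\Sigma^1(G)$.
\end{example}

\begin{example}
Let $G$ be the right-angled Artin group on a flag triangulation of the Poincar\'e homology sphere, and let $\xi$ send all standard generators to $1$. By Bestvina and Brady \cite{besbra} the kernel is of type $FP_2$, so $\xi\in\Sigma^2(G;\Z)$. By Brady and Meier \cite{bramei}, $G$ is a duality group of dimension four which is not simply connected at infinity. Thus (2) does not imply (1) for classes in $\Sigma^2(G;\Z)$.
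\end{example}

\begin{remark}
We do not settle the question, discussed in \cite{mihal2}, whether every finitely presented group with $\Sigma^1(G)\neq\emptyset$ is semistable at infinity. In that generality the group $\Gamma$ is only finitely generated. Its finite presentability is used above to lift $\rho$ to a graph product of bounded degree, to obtain the finite complexes of Proposition \ref{stars}, and in Lemma \ref{maxtree}.
\end{remark}

\end{document}
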